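\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Submersion metrics and singularities of integrals]
{Integrable geodesic flows of submersion metrics without the regularity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Q$ be a compact Riemannian manifold whose geodesic flow is integrable by
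real-analytic integrals. We prove that the base of every analytic Riemannian
submersion of $Q$, in particular every quotient $Q/G$ by a free isometric
action, has a $C^\infty$ completely integrable geodesic flow. The horizontal
vectors may all lie in the singular set of the integrals. For smooth integrals,
integrability passes to $Q/G$ provided that the wedge product of their
differentials is not flat at a dense set of horizontal vectors. An
eight-dimensional nilmanifold shows that this condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected Riemannian manifold $(Q,g)$ of dimension $n$. Its
geodesic flow is the Hamiltonian system
\begin{equation}\label{ham}
\dot x=\sgrad H(x)
\end{equation}
on $T^*Q$, with $H$ the kinetic energy. We call a system with $n$ degrees of
freedom {\it completely integrable} if it has $n$ smooth integrals in involution
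which are independent on an open dense set. Liouville's theorem then describes
the motion on an open dense regular set $\reg T^*Q$. It gives no information on
the complement, where the motion can even be chaotic \cite{BT}.

Let $\rho:Q\to\bar Q$ be a Riemannian submersion and let $\HH\subset T^*Q$ be
the set of horizontal covectors. Does $\bar Q$ inherit integrability from $Q$?

Paternain and Spatzier \cite{PS} and Bazaikin \cite{Baz} used particular
submersions to construct integrable flows. Jovanovi\'c \cite{Jo} posed the
question for the quotient $\bar Q=Q/G$ by a free isometric action of a compact
group. He answered it affirmatively under the assumption that
$\reg T^*Q\cap\HH$ is dense in $\HH$; see also the surveys \cite{BJ2,Jo2}. Zung
\cite{Z1} proved that integrability passes to the Poisson quotient of the phase
space, and Feh\'er and Fairon \cite{FF} recently studied such quotients for
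systems generated by torus actions. Integrability on the Poisson quotient is a
statement about its generic points, and $T^*\bar Q$ is a leaf of positive
codimension in it. The assumption of \cite{Jo} is a real restriction: already
for many Stiefel manifolds $\HH$ misses the regular set entirely, whatever
integrals one chooses (example \ref{stiefel}).

Here we remove this assumption for analytic integrals, and we do so for all
analytic Riemannian submersions, with or without a group. For smooth integrals
$f_1,\dots,f_n$ and $\bar Q=Q/G$ we only require that
$df_1\wedge\dots\wedge df_n$ have a nonzero Taylor series at the points of a
dense subset of $\HH$. The form may thus vanish along $\HH$ to any finite order.
Non-commuting integrals are allowed too. As in \cite{Jo}, the integrals obtained
on the base are smooth; we do not claim that they can be chosen analytic.

After the definitions (section 2) we describe the recurrent trajectories inside
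the singular set (section 3). In the analytic case they all lie in countably
many families of isotropic tori with linear flow. The closest result known to us
is the recent theorem of Liu, Liu and Zhang \cite{LLZ} that analytic Liouville
integrable flows have zero entropy. They also use the finite order of the wedge
product and invariant stratifications, together with Ziglin's lemma. Our
argument uses instead the idea behind Gromov's open-dense theorem \cite{Gr},
which is to classify the jets of a structure under an algebraic group. In
section 4 we turn families of tori into commuting integrals. Section 5 contains
the main theorem, and an example showing that for smooth integrals the answer to
the unrestricted question is negative. Bi-quotients are treated in section 6.

\section{Points of finite order}

Let $(M,\omega)$ be a connected $2n$-dimensional symplectic manifold, $H$ a
proper smooth function on it and $\phi^t$ the flow of (\ref{ham}). The word
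{\it invariant} refers to this flow. Submanifolds are embedded, but need not be
closed. We write $\T^r=\R^r/\Z^r$, $r\ge0$.

For a collection $F=(f_1,\dots,f_l)$ of smooth first integrals put
$\Omega_F=df_1\wedge\dots\wedge df_l$. We call $F$ {\it admissible} if
\begin{equation}\label{adm}
\omega\wedge\Omega_F\equiv0 .
\end{equation}
This means that $\ker dF$ is isotropic wherever $\Omega_F\neq0$. Any $n$
commuting integrals are admissible. More generally, let $\FF$ be an algebra of
integrals which is complete in the non-commutative sense \cite{MF,N}: on an open
dense set the differentials of its elements have an isotropic common kernel, of
codimension $l$. Then any $l$ elements of $\FF$ satisfy (\ref{adm}) on that set,
and hence everywhere.

\begin{dfn}
For an admissible $F$ and $k\ge 0$, let $M(F,k)$ be the set of points at which
the $k$-jet of $\Omega_F$ is nonzero. A point has {\it finite order} if it
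belongs to some $M(F,k)$. The system is {\it analytically integrable} if
$M,\omega,H$ are real-analytic and there is a real-analytic admissible $F$ with
$\Omega_F\not\equiv0$.
\end{dfn}

The sets $M(F,k)$ are open and invariant. In an analytically integrable system
every point has finite order.

\begin{dfn}
A {\it family of tori} is a smooth map $p:\T^r\times B\to M$, with $B$ a
nonempty manifold, such that for some smooth $\nu:B\to\R^r$ and all $b\in B$
\begin{equation}\label{lin}
\phi^t p(\varphi,b)=p(\varphi+t\nu(b),b),
\end{equation}
and such that $p_b^*\omega=0$, where $p_b=p(\cdot,b)$. If $p$ is an open
embedding, its image is a {\it toroidal domain}. The domain is
{\it $\T^r$-dense} if the {\it non-resonant} $b$, for which $\R\nu(b)$ is dense
in $\T^r$, are dense in $B$.
\end{dfn}

We denote by $\reg M$ the union of all toroidal domains. It contains the regular
set in the sense of \cite{Jo}, for every choice of the integrals.

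A point $x$ is {\it recurrent} if $\phi^{t_j}x\to x$ for some $t_j\to+\infty$.
The recurrent points form a $G_\delta$ set. By Poincar\'e's theorem this set has
full measure in $M$.

\begin{remark}\label{regrem}
Every point $p(\varphi,b_0)$ of a toroidal domain is recurrent and has finite
order. For the second claim, take coordinates $b_i$ near $b_0$ and a cut-off
function $\chi(b)$ equal to $1$ near $b_0$. The integrals $\chi b_i$, extended by
zero, are admissible and are independent at this point.
\end{remark}

We shall also need a standard fact from topological dynamics.

\begin{lem}\label{lift}
Let $\pi$ be a proper surjective map between manifolds which intertwines two
flows. Then the fibre over a recurrent point $y$ contains a recurrent point.
\end{lem}

\begin{proof}
The fibre is compact, so by Zorn's lemma there is a minimal set $A$ among the
closed invariant sets meeting it. Let $x\in A\cap\pi^{-1}(y)$. The forward limit
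set of $x$ is a closed invariant subset of $A$. It meets $\pi^{-1}(y)$, because
$y$ is recurrent and $\pi$ is proper. Hence it equals $A$ and contains $x$.
\end{proof}

\section{Local structure of the singular set}

Fix an admissible $F$ and an integer $k$. A {\it chart} at $x$ is a germ of a
diffeomorphism $\psi:(\R^{2n},0)\to(M,x)$. We attach to it the data
$$
J(\psi)=\bigl((\psi^*\omega)(0),\ j_0^{k+1}(F\circ\psi)\bigr),
$$
which lie in a fixed finite-dimensional vector space $V$. Clearly
$J(\phi^t\circ\psi)=J(\psi)$.

The first lemma is a finite-jet version of the principle that the symmetries of
an integrable system commute (compare \cite{Z2}).

\begin{lem}\label{jet}
Let $\psi_y$ be a smooth family of charts at points $x(y)\in M(F,k)$, with
$J(\psi_y)$ independent of the parameter $y$. Then $x^*\omega=0$, and the
$\R^{2n}$-valued $1$-form $\theta=d\psi_y(0)^{-1}dx(y)$ on the parameter space
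is closed.
\end{lem}

\begin{proof}
Write $\partial_i=\partial/\partial y_i$. Define vector fields $\xi_i$ near
$0\in\R^{2n}$, depending on $y$, by $\partial_i\psi_y=d\psi_y\,\xi_i$. Then
$\theta=\sum\xi_i(0)\,dy_i$, and the equality of the mixed derivatives of
$\psi_y$ gives
\begin{equation}\label{mc}
\partial_i\xi_j-\partial_j\xi_i=[\xi_i,\xi_j].
\end{equation}

Fix $y$, put $\xi=\xi_i$, $\eta=\xi_j$, and use $\psi_y$ to regard $\omega$, $F$
and $\Omega=\Omega_F$ as germs in the variable $z\in\R^{2n}$. Differentiating
$J(\psi_y)$ with respect to $y$, we get
$$
\xi F,\ \eta F=O(|z|^{k+2}),\qquad (L_\xi\omega)(0)=(L_\eta\omega)(0)=0 .
$$
In particular $i_\xi\Omega$ and $i_\eta\Omega$ are $O(|z|^{k+2})$. Contraction
of (\ref{adm}) with $\xi$ and $\eta$ therefore yields
$\omega(\xi,\eta)\,\Omega=O(|z|^{k+2})$. Since $\Omega$ vanishes to order at
most $k$,
$$
\omega(\xi,\eta)=O(|z|^2).
$$
At $z=0$ this says that $x^*\omega=0$. It also shows that all the terms on the
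right of
$$
i_{[\xi,\eta]}\omega=d\bigl(\omega(\eta,\xi)\bigr)+i_\xi L_\eta\omega-i_\eta L_\xi\omega
$$
vanish at $0$. Hence $[\xi,\eta](0)=0$, and $d\theta=0$ by (\ref{mc}).
\end{proof}

We use the following facts about semialgebraic and subanalytic sets.

\smallskip
(S1) A semialgebraic family of nonempty sets has a semialgebraic selection, and
a semialgebraic equivalence relation has a semialgebraic set of representatives.
The members of a semialgebraic family have a finite, uniformly bounded number of
connected components \cite[chapters 3 and 6]{vdD}.

(S2) If $R:\R^a\to\R^b$ is semialgebraic, then $\R^a$ is a finite union of
analytic submanifolds on each of which $R$ is analytic \cite[\S2.9]{BCR}.
Consequently, for a smooth (analytic) map $u:S\to\R^a$, the composition
$R\circ u$ is smooth (analytic) on an open dense subset of $S$. Indeed, the
preimages of these submanifolds are finitely many locally closed sets covering
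$S$, so their interiors have dense union.

(S3) The class of globally subanalytic sets is closed under first-order
definitions. The points at which such a set is an analytic submanifold of a
given dimension again form a globally subanalytic set (Tamm's theorem). If $Z$
is a subanalytic set of dimension $d$ in an analytic manifold, then the points
at which $Z$ is not an analytic $d$-manifold form a subanalytic set of dimension
less than $d$ \cite[\S7]{BM}, \cite{DM}.
\smallskip

A {\it leaf} of a map of locally constant rank is a connected component of a
level set. It is a closed submanifold.

\begin{lem}\label{frame}
Let $S\subset M(F,k)$ be an invariant submanifold. There exist an open dense
invariant set $W\subset S$, a finite covering $\hat W\to W$ with a lift of the
flow, a smooth invariant map $I:\hat W\to V$ of locally constant rank, and a
smooth invariant $1$-form $\theta:\ker dI\to\R^{2n}$, injective at each point,
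with the following property: on every leaf of $I$ the form $\theta$ is closed
and the pull-back of $\omega$ is zero.

If $M,\omega,H,F,S$ are analytic, then these objects can be chosen analytic,
with $S\setminus W$ a finite union of invariant analytic submanifolds of
dimension less than $\dim S$.
\end{lem}

\begin{proof}
Let $D$ be the group of $(k+1)$-jets of diffeomorphisms of $(\R^{2n},0)$, which
we represent by polynomial maps. It acts polynomially on $V$ from the right, and
$J(\psi\circ\delta)=J(\psi)\delta$. By (S1) there are semialgebraic maps
$\sigma:V\to V$ and $\gamma:V\to D$ such that $\sigma$ is constant on
$D$-orbits and $\sigma(v)=v\gamma(v)$. For $x\in S$ set
$$
I(x)=\sigma(J(\psi)),
$$
where $\psi$ is any chart at $x$. Call $\psi$ {\it normal} if $J(\psi)=I(x)$.
The map $I$ is invariant, and the flow takes normal charts to normal charts.
Where $I$ is smooth and of locally constant rank, put $E=\ker dI\subset TS$ and
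$$
\Theta_x=\{d\psi(0)^{-1}|_{E_x}:\ \psi\text{ is a normal chart at }x\}
\subset\Hom(E_x,\R^{2n}).
$$
Let $W$ be the set of points of $S$ having a neighbourhood on which $I$ is
smooth and of constant rank, and over which $\Theta$ is a finite disjoint union
of graphs of smooth sections. This set is open and invariant.

We show that $W$ is dense. Local coordinates on $M$ give charts
$\chi_x(z)=x+z$ and a smooth map $v(x)=J(\chi_x)$. The charts
$\psi_x=\chi_x\circ\gamma(v(x))$ are normal. By (S2), every nonempty open subset
of $S$ contains a nonempty open set $U$ on which $\psi_x$ depends smoothly on
$x$, the map $I$ is smooth and of constant rank, and $E$ has a smooth frame. Put
$\theta^0_x=d\psi_x(0)^{-1}|_{E_x}$. By lemma \ref{jet}, the leaves in $U$ are
isotropic and $\theta^0$ is closed on them. Moreover,
\begin{equation}\label{Theta}
\Theta_x=\{d\delta(0)^{-1}\theta^0_x:\ \delta\in D_{I(x)}\},
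\end{equation}
where $D_{I(x)}$ is the stabilizer of $I(x)$.

Let $x(u)$ be a curve in a leaf and $\delta_s$ a smooth path in the
corresponding stabilizer. Lemma \ref{jet} applies to the two-parameter family
$\psi_{x(u)}\circ\delta_s$. It says that the form
$d\delta_s(0)^{-1}\theta^0(\dot x(u))\,du$ is closed, that is, independent of
$s$. So the element (\ref{Theta}) depends only on the connected component of
$\delta$ in $D_{I(x)}$. There are finitely many components, so $\Theta_x$ is
finite for all $x\in U$.

If $\varepsilon(x)$ is the coordinate matrix of the frame of $E$, then
$\Theta_x$ is identified with the set of matrices
$$
\{d\delta(0)^{-1}\varepsilon:\ \delta\in D,\ v\delta=\sigma(v)\},
\qquad (v,\varepsilon)=(v(x),\varepsilon(x)).
$$
These sets form a semialgebraic family with parameters $(v,\varepsilon)$. For
its finite members, the cardinality and the lexicographically ordered list of
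elements are semialgebraic functions of $(v,\varepsilon)$; extend them by zero.
By (S2) they depend smoothly on $x$ in an open dense subset of $U$. This subset
lies in $W$, so $W$ is dense.

Let $\hat W=\bigsqcup_{x\in W}\Theta_x$, with the flow
$(x,\vartheta)\mapsto(\phi^tx,\vartheta\circ d\phi^{-t})$. Pull $I$ back to
$\hat W$, and let $\theta$ be the tautological form, equal to $\vartheta$ at
$(x,\vartheta)$. It is invariant and injective. By (\ref{Theta}), along a leaf
in $U\cap W$ every local section of the covering is locally equal to
$d\delta(0)^{-1}\theta^0$ with a fixed $\delta$. Thus the required property of
the leaves holds over a dense open subset of $W$. By continuity it holds
everywhere.

In the analytic case, replace ``smooth'' by ``analytic'' in the definition of
$W$ and in the argument above. On a relatively compact coordinate box of $S$ the
map $v$ is globally subanalytic. By (S3), so are $I$, $E$, $\Theta$ and $W$.
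Indeed, the condition on $\Theta$ says that $\Theta_x$ has locally constant
finite cardinality and that $\Theta$ is an analytic submanifold whose projection
to $S$ is a local diffeomorphism. Therefore $Z=S\setminus W$ is a nowhere dense
invariant subanalytic subset of $S$, of some dimension $d<\dim S$. The points at
which $Z$ is an analytic $d$-manifold form an invariant submanifold. The rest of
$Z$ is invariant, subanalytic and of smaller dimension, and we repeat this step.
\end{proof}

The leaves of $I$ need not be compact, and the vector fields dual to $\theta$
need not be complete. The next lemma is a version of Liouville's theorem in
which recurrence replaces both properties.

\begin{lem}\label{liou}
Let $\phi^t$ be a complete flow on a manifold $W$ and $I:W\to V$ an invariant
map of constant rank. Let $Y_1,\dots,Y_e$ be commuting invariant vector fields
forming a frame of $\ker dI$. Then there are countably many local
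diffeomorphisms $p:\T^r\times B\to W$, each with smooth maps $\nu:B\to\R^r$ and
$\mu:B\to\R^{e-r}$, such that
\begin{itemize}
\item $I\circ p$ does not depend on $\varphi$;
\item {\rm(\ref{lin})} holds for $b\in Z=\mu^{-1}(0)$;
\item every recurrent point lies in one of the sets $p(\T^r\times Z)$.
\end{itemize}
If the data are analytic, so are $p,\nu,\mu$.
\end{lem}

\begin{proof}
For $a\in\R^e$ put $Y_a=\sum a_iY_i$. A vector field on a leaf which commutes
with all $Y_i$ is $Y_a$ for a constant $a$. In particular, on the leaf through
$w$ the generator of $\phi^t$ is $Y_{c(w)}$, where $c$ is smooth and constant on
leaves. Let $\Psi(a,w)$ be the image of $w$ under the time-one map of $Y_a$. It
is defined on an open subset of $\R^e\times W$. Since the fields commute,
\begin{equation}\label{sys}
\partial\Psi/\partial a_i=Y_i\circ\Psi .
\end{equation}
Call a subspace $\ft\subset\R^e$ {\it periodic at} $w$ if $\Psi(\cdot,w)$ is
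defined on all of $\ft$ and the periods of its restriction to $\ft$ span $\ft$.
The periods then form a lattice, because this restriction is an immersion. Let
$r(w)$ be the largest dimension of a subspace periodic at $w$.

\smallskip
{\it Step 1. If $w$ is recurrent and $\ft$ is periodic at $w$, with
$\dim\ft=r(w)$, then $c(w)\in\ft$.}

Let $L$ be the leaf through $w$. By Kobayashi's theorem
\cite[chapter I, theorem 3.2]{Ko}, the diffeomorphisms of the connected manifold
$L$ which preserve the frame $Y_i$ form a Lie group, and evaluation at $w$
embeds this group in $L$ as a closed submanifold. Hence
$\phi^{t_j}|_L\to\mathrm{id}$ for some $t_j\to\infty$. A one-parameter subgroup
of a Lie group is either a closed embedding of $\R$ or relatively compact. So
the closure of $\{\phi^t|_L\}$ is a torus $T$. It is generated by the fields
$Y_a$, where $a$ runs over a subspace $\ft'$ containing $c(w)$.

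Consider the map $(a,a')\mapsto\exp(Y_{a'})\Psi(a,w)$ on $\ft\times\ft'$. Since
$T$ preserves the frame, its derivative in a direction $(b,b')$ is $Y_{b+b'}$.
So it equals $\Psi(a+a',w)$. Its periods include the lattice in $\ft$ and the
lattice of $T$. Thus $\ft+\ft'$ is periodic at $w$, and $\ft'\subset\ft$ by
maximality.

\smallskip
{\it Step 2. Construction of $p$ near a recurrent point $w$.}

Let $r=r(w)$, let $\ft$ be as in step 1, and let $\ell_1,\dots,\ell_r$ be a
basis of its lattice. Fix a complement $\ft^\perp\cong\R^{e-r}$. Take a small
disc $\Sigma\ni w$ complementary to the leaves, so that $I|_\Sigma$ is an
embedding. The restriction of $\Psi$ to $\R^e\times\Sigma$ is a local
diffeomorphism at $(0,w)$. If $(\ell,y)\in\R^e\times\Sigma$ is close to
$(\ell_i,w)$, then $\Psi(\ell,y)$ is close to $w$ and $I(\Psi(\ell,y))=I(y)$.
Hence $\Psi(\ell,y)=\Psi(A(\ell,y),y)$ with $A$ small, and
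$\partial A/\partial\ell=\mathrm{id}$ by (\ref{sys}). The implicit function
theorem gives smooth $\ell_i(y)$ with
$$
\ell_i(w)=\ell_i,\qquad \Psi(\ell_i(y),y)=y .
$$

After shrinking $\Sigma$, there is a convex open neighbourhood $K$ of
$\{\sum\varphi_i\ell_i:|\varphi_i|\le2\}$ in $\R^e$ such that $\Psi$ is defined
on $K\times\Sigma$ and $\ell_i(y)\in K$. The maps $\Psi(\cdot,y)$ and
$\Psi(\cdot+\ell_i(y),y)$ solve (\ref{sys}) on the convex set
$K\cap(K-\ell_i(y))$ and agree at $0$. So they coincide there. Therefore
$$
p(\varphi,u,y)=\Psi\Bigl(\sum\varphi_i\ell_i(y)+u,\ y\Bigr),\qquad|\varphi_i|<2,
$$
is $1$-periodic in each $\varphi_i$ when $b=(u,y)$ lies in a small neighbourhood
$B$ of $(0,w)$ in $\ft^\perp\times\Sigma$. We obtain a map $\T^r\times B\to W$.
It is a local diffeomorphism, since its derivatives in $\varphi$ and $u$ span
$\ker dI$ and $I\circ p=I(y)$. Write
$$
c(y)=\sum\nu_i(y)\ell_i(y)+\mu(y),\qquad\mu(y)\in\ft^\perp .
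$$
Then (\ref{lin}) holds wherever $\mu=0$.

\smallskip
{\it Step 3. Covering the recurrent points.}

Let $w'=p(\varphi,u,y)$ be recurrent, with $r(w')=r$. The span of the
$\ell_i(y)$ is periodic at $w'$, so $\mu(y)=0$ by step 1. Thus $p(\T^r\times Z)$
contains a neighbourhood of $w$ in the set of recurrent points $w'$ with
$r(w')=r$. For each $r$, countably many such neighbourhoods cover that set. All
the constructions preserve analyticity.
\end{proof}

\begin{thm}\label{struct}
Let $S\subset M$ be a nonempty invariant submanifold.

{\rm(a)} If recurrent points of finite order are dense in $S$, then there is a
family of tori $p:\T^r\times B\to S$ which is a local diffeomorphism.

{\rm(b)} If the system is analytically integrable and $S$ is analytic, then the
recurrent points of $S$ are covered by the images of countably many families of
tori with values in $S$.
\end{thm}

\begin{proof}
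In (a) we replace $S$ by a nonempty set $S\cap M(F,k)$. In (b), $S$ is a
countable union of such sets with $F$ analytic. So we may assume that
$S\subset M(F,k)$, and apply lemma \ref{frame}.

The set on which a given collection of components of $\theta$ is a coframe of
$\ker dI$ is open and invariant. Finitely many such sets cover $\hat W$. On each
of them the dual frame is invariant, and it commutes because $\theta$ is closed
on the leaves. Apply lemma \ref{liou} to these sets and project to $S$. By lemma
\ref{lift}, every recurrent point of $W$ has a recurrent lift. So we obtain
countably many local diffeomorphisms $p:\T^r\times B\to S$ and closed sets
$Z\subset B$, such that the sets $p(\T^r\times Z)$ cover the recurrent points of
$W$. The leaves are isotropic. Hence $p|_{\T^r\times B'}$ is a family of tori
for every submanifold $B'$ of $B$ contained in $Z$.

In case (a) the recurrent points form a dense $G_\delta$ subset of $W$. If all
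the sets $Z$ were nowhere dense, this subset would be meagre. So some $Z$ has a
nonempty interior, which we take as $B'$.

In case (b) each $Z$ is an analytic set, and thus a countable union of
submanifolds. This covers the recurrent points of $W$. Those of $S\setminus W$
are covered by induction on $\dim S$, using the last assertion of lemma
\ref{frame}.
\end{proof}

\begin{remark}
With $S=M$, part (b) says that every recurrent trajectory of an analytically
integrable system is quasi-periodic, however degenerate the integrals are along
it. By Poincar\'e's theorem, every ergodic probability measure is then carried
by a factor of a linear flow on a torus. The variational principle gives zero
topological entropy on each energy level. For commuting integrals this last
consequence is the theorem of \cite{LLZ}.
\end{remark}

\section{Submersions}

A {\it reduction} of $(M,\omega,H)$ consists of a closed invariant submanifold
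$C\subset M$, a Hamiltonian system $(N,\omega_N,h)$ and a surjective submersion
$\pi:C\to N$ such that
$$
\pi^*\omega_N=\omega|_C,\qquad h\circ\pi=H|_C .
$$
These identities imply that $d\pi(\sgrad H)=\sgrad h$. Since $H$ is proper, so
are $\pi$ and $h$. If $p$ is a family of tori with values in $C$, then
$\pi\circ p$ is a family of tori in $N$.

Let $\rho:Q\to\bar Q$ be a Riemannian submersion of compact connected manifolds.
The horizontal covectors are those of the form $(d\rho_q)^*\beta$, with
$\beta\in T^*_{\rho(q)}\bar Q$. They form a subbundle $\HH\subset T^*Q$. It is
invariant, since a geodesic which is horizontal at one point is horizontal
everywhere. The map $\pi:(d\rho_q)^*\beta\mapsto\beta$ preserves lengths, and it
pulls the canonical $1$-form of $T^*\bar Q$ back to that of $T^*Q$, restricted
to $\HH$. So $\pi:\HH\to T^*\bar Q$ is a reduction.

A projected family $\pi\circ p$ may be far from injective. The next lemma deals
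with this. Its first step is Bogoyavlenskij's reduction to $\T^r$-dense systems
(see \cite[section 2]{Jo}).

\begin{lem}\label{domain}
Let $O\subset N$ be open and invariant. Suppose that some family of tori in $N$
is a submersion at a point which it maps into $O$. Then $O$ contains a
$\T^r$-dense toroidal domain, for some $r$.
\end{lem}

\begin{proof}
Call a family {\it good} if, for all $b\in B$, it is a submersion at $(0,b)$ and
$p(0,b)\in O$. Shifting $\varphi$ and shrinking $B$, we see that good families
exist. Let $r$ be the least dimension of the torus in a good family.

For every good family with this $r$, the non-resonant $b$ are residual in $B$.
Otherwise $\langle m,\nu\rangle=0$ on a nonempty open set, for some primitive
$m\in\Z^r$. After an automorphism of $\T^r$ we have $\nu_r=0$ there. Treating
$\varphi_r$, near $0$, as a parameter then gives a good family with smaller $r$.

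Take such a family, and let $K_b\subset\T^r$ be the group of periods of $p_b$. A
torus has countably many closed subgroups. By Baire's theorem there is a
subgroup $K$ such that the non-resonant $b$ with $K_b=K$ are dense in a nonempty
open subset of $B$. Over this subset $p$ factors through $\T^r/K$, and $K$ is
finite by the minimality of $r$. Passing to the quotient, we may assume that
$K_{b_0}=0$ for some non-resonant $b_0$.

If $p_{b_0}(\varphi)=p_{b_0}(\varphi')$, then (\ref{lin}) and non-resonance give
$\varphi'-\varphi\in K_{b_0}$. Likewise, a vector in the kernel of $dp_{b_0}$ at
one point is in the kernel at all points, and so generates a subgroup of
$K_{b_0}$. Thus $p_{b_0}$ is an embedding. Its image $T$ meets $O$, and every
trajectory in $T$ is dense in $T$. Hence $T\subset O$.

Replace $B$ by a submanifold through $b_0$ such that $dp$ is bijective at
$(0,b_0)$. Let $0\ne\beta\in T_{b_0}B$. The set of $\varphi$ for which
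$\partial_\beta p(\varphi,b_0)$ is tangent to $T$ is closed and does not contain
$0$. It is invariant under the shifts by $t\nu(b_0)$, because (\ref{lin}) gives
$$
d\phi^t\,\partial_\beta p(\varphi,b_0)=
\partial_\beta p(\varphi+t\nu(b_0),b_0)+t\,dp_{b_0}(\partial_\beta\nu).
$$
So this set is empty, and $p$ is a local diffeomorphism along
$\T^r\times\{b_0\}$. After shrinking $B$, it is an open embedding into $O$. It
is a good family with the least $r$, so its image is $\T^r$-dense.
\end{proof}

The passage to global integrals is the construction of Brailov and of Bolsinov
and Jovanovi\'c \cite{BJ,Jo}. We include it for completeness.

\begin{lem}\label{glue}
If every nonempty invariant open subset of $N$ contains a $\T^r$-dense toroidal
domain, for some $r$, then the system on $N$ is completely integrable.
\end{lem}

\begin{proof}
Let $\dim N=2m$. On a $\T^r$-dense domain, the bracket of two functions of $b$
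is a first integral, and so again a function of $b$. Thus $B$ is a Poisson
manifold. Its rank is $2(m-r)$ everywhere, since the tori are isotropic. Choose
local Darboux coordinates $a_i,x_j,y_j$ on $B$, with Casimir functions
$a_1,\dots,a_r$. Let $h_1,\dots,h_m$ be the commuting functions $a_i^2$ and
$x_j^2+y_j^2$, and put $s=\sum h_i$. Take $\epsilon>0$ such that the closed ball
$s\le\epsilon$ lies in the chart. Put $\chi(s)=e^{1/(s-\epsilon)}$ for
$s<\epsilon$ and $\chi(s)=0$ otherwise.

The functions $u_i=\chi(s)h_i$ extend by zero to commuting smooth integrals on
$N$ with compact support. The Jacobian of $u$ with respect to $h$ is
$\chi^{m-1}(\chi+s\chi')$, which has finitely many zeros in $[0,\epsilon)$. So
the $u_i$ are independent on an open dense subset of
$\OO=\T^r\times\{s<\epsilon\}$.

Take a maximal collection of disjoint sets $\OO_\alpha$ of this kind. It is
countable. Its union is dense, because the complement of the closure of the
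union is open and invariant. For sufficiently small $c_\alpha>0$ the series
$\sum_\alpha c_\alpha u_i^\alpha$ converge in $C^\infty(N)$. Their sums are the
required integrals.
\end{proof}

\section{The main theorem}

We first state the result for arbitrary reductions.

\begin{thm}\label{red}
Let $\pi:C\to N$ be a reduction of $(M,\omega,H)$. Suppose that either

{\rm(a)} recurrent points of finite order are dense in $C$, or

{\rm(b)} the system on $M$ is analytically integrable and $C$ is analytic.

\noindent Then the reduced system on $N$ is completely integrable, and $\reg N$
is dense in $N$.
\end{thm}

\begin{proof}
Let $O\subset N$ be nonempty, open and invariant, and put $S=\pi^{-1}(O)$. By
lemmas \ref{domain} and \ref{glue}, it suffices to find a family of tori $p$ in
$S$ such that $\pi\circ p$ is a submersion at some point.

In case (a), theorem \ref{struct}(a) provides one.

In case (b), almost every point of $O$ is recurrent, and so has a recurrent lift
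to $S$ by lemma \ref{lift}. By theorem \ref{struct}(b), almost all of $O$ is
covered by the images of countably many maps $\pi\circ p$. By Sard's theorem,
one of these maps is a submersion at some point.
\end{proof}

\begin{thm}\label{main}
Let $\rho:Q\to\bar Q$ be a Riemannian submersion of compact connected manifolds.
The geodesic flow on $\bar Q$ is completely integrable in each of the following
cases.

{\rm(i)} The geodesic flow on $Q$ is analytically integrable and $\rho$ is
analytic.

{\rm(ii)} Points of finite order are dense in $\HH$, and either $\rho$ is the
quotient map of a free isometric action of a compact Lie group $G$, or the
fibres of $\rho$ are minimal.

{\rm(iii)} The set $\reg T^*Q\cap\HH$ is dense in $\HH$.

\noindent In particular, if the geodesic flow on $Q$ is analytically integrable,
then the geodesic flow on every such quotient $Q/G$ is completely integrable.
\end{thm}

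\begin{proof}
Apply theorem \ref{red} to $\pi:\HH\to T^*\bar Q$. In case (i), $\HH$ is
analytic, so (b) holds. In case (iii), (a) holds by remark \ref{regrem}. In case
(ii) the points of finite order form an open dense subset of $\HH$, so we only
have to show that recurrent points are dense in $\HH$.

For a group quotient, $G$ commutes with the flow and is transitive on the fibres
of $\pi$. By lemma \ref{lift}, all points lying over a recurrent point are
recurrent. They are dense in $\HH$, because $\pi$ is open.

Suppose that the fibres of $\rho$ are minimal. Each fibre of $\pi$ is a copy of
a fibre of $\rho$, and the flow moves it along the horizontal lifts of a
geodesic of $\bar Q$. By the first variation formula, this motion preserves the
volume element of the fibres. So the product of the Liouville measure of
$T^*\bar Q$ with the fibre volume is an invariant smooth positive measure on
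$\HH$. It is finite on the sets $\{H\le c\}$, and Poincar\'e's theorem applies.
\end{proof}

Theorem 4 of \cite{Jo} is the case of a group quotient in (iii). By remark
\ref{regrem} it is also a special case of (ii). Other choices of $C$ give the
following.

\begin{cor}
{\rm(1)} Let a compact Lie group act on an analytically integrable system
$(M,\omega,H)$, preserving $H$, with an equivariant moment map $\Phi$. For every
value $\eta$ such that the action is free at the points of $\Phi^{-1}(\eta)$,
the reduced system on $\Phi^{-1}(\eta)/G_\eta$ is completely integrable.

{\rm(2)} If the geodesic flow on $Q$ is analytically integrable, then the
geodesic flow on every closed totally geodesic submanifold $Q'\subset Q$ is
completely integrable.
\end{cor}

\begin{proof}
All points have finite order. In (1) take $C=\Phi^{-1}(\eta)$. Recurrent points
are dense in it by the argument used above for $Q/G$, with $G_\eta$ in place of
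$G$. In (2) take $C=N=TQ'\subset TQ\cong T^*Q$ and use Poincar\'e's theorem. In
both cases theorem \ref{red}(a) applies.
\end{proof}

Integrability for certain totally geodesic suborbits of adjoint orbits was
proved earlier by Mykytyuk \cite{My}.

We now show that the finite order condition in (ii) cannot be omitted, even for
an analytic metric and a circle action. The integrability and the
non-integrability in the example are instances of theorems of Butler
\cite{Bu1,Bu2} on two-step nilmanifolds; see also Ovando \cite{Ov}. We add only
the observation that the two are linked by a quotient, and give a direct
verification.

\begin{example}
Let $ij$ run over $12,13,23,34$. On $\R^8$, with coordinates $x_1,\dots,x_4$ and
$z_{ij}$, take the metric
$$
\sum dx_j^2+\sum\alpha_{ij}^2,\qquad\alpha_{ij}=dz_{ij}-x_i\,dx_j .
$$
Let $Q$ be the compact quotient by the maps
$(x,z_{ij})\mapsto(x+a,\ z_{ij}+a_ix_j+c_{ij})$ with integer $a,c$. The
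translations in $z_{34}$ define a free isometric action of $S^1$ on $Q$. We
claim that {\it the geodesic flow is completely integrable on $Q$, but not on
$Q/S^1$.}

Write a covector as $\sum v_jdx_j+\sum\zeta_{ij}\alpha_{ij}$. Let $A$ be the
skew-symmetric $4\times4$ matrix with $A_{ji}=-A_{ij}=\zeta_{ij}$ and all other
entries zero. Then $\{x_i,v_j\}=\delta_{ij}$, $\{v_i,v_j\}=A_{ij}$, and
$$
\dot x=v,\qquad\dot v=Av,\qquad\dot\zeta=0,\qquad\dot z_{ij}=\zeta_{ij}+x_iv_j .
$$
We have $\det A=(\zeta_{12}\zeta_{34})^2$. Let $U$ be the open dense invariant
set on which $\det A\ne0$ and $v$, $A^2v$ are independent. On $U$ there are ten
independent integrals
$$
\zeta_{ij},\qquad|v|^2,\qquad|Av|^2,\qquad x-A^{-1}v\in\R^4/\Z^4,
$$
and the first six commute with all ten. On $U$ the matrix $A$ rotates two
orthogonal planes at different speeds, and the integrals fix the nonzero lengths
of the two components of $v$. So the common levels in $U$ are compact. By
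Nekhoroshev's theorem \cite{N}, $U$ is a union of toroidal domains with $r=6$.
Lemmas \ref{domain} and \ref{glue} show that the flow on $Q$ is completely
integrable.

The flow on $Q/S^1$ is obtained by setting $\zeta_{34}=0$. The variable $x_4$
splits off, and we are left with the same equations for $x,v\in\R^3$ and an
arbitrary $A\in\mathfrak{so}(3)$. On an open dense set, $A\ne0$ and
$v(t)=u+w(t)$, where $0\ne u\in\ker A$ and $w$ is periodic with mean zero.
Choose $K\in\mathfrak{so}(3)$ with $Ku\ne0$. Vary the initial data by
$(v,A)\mapsto(e^{sK}v,e^{sK}Ae^{-sK})$, keeping the initial position fixed. The
resulting variation $\delta$ satisfies
$$
\delta x=tKu+O(1),\qquad
\frac d{dt}\alpha_{ij}(\delta)=\delta\zeta_{ij}+(\delta x\wedge v)_{ij}.
$$
Hence $\alpha_{ij}(\delta)=\frac12t^2(Ku\wedge u)_{ij}+O(t)$ for
$1\le i<j\le3$, and $Ku\wedge u\neq0$. The forms $\alpha_{ij}$ are defined on
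the compact manifold $Q/S^1$, so $d\phi^t$ grows at least quadratically. In a
toroidal domain it grows at most linearly. Thus $T^*(Q/S^1)$ contains no
toroidal domain. By the theorems of Sard and Liouville, the flow is not
completely integrable.
\end{example}

\section{Bi-quotients of compact Lie groups}

Let $G$ be a compact connected Lie group with Lie algebra $\g$. A closed
subgroup $U\subset G\times G$ acts on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$,
and for a free action $G/U$ is a {\it bi-quotient}. We first show that the
assumption of \cite{Jo} fails in simple cases, and that no change of the
integrals can restore it.

\begin{example}\label{stiefel}
For a bi-invariant metric, the flow on $TG=G\times\g$ is
$(g,\xi)\mapsto(g\exp t\xi,\xi)$. We claim that $(g,\xi)\notin\reg TG$ if $\xi$
is singular.

Suppose that $(g,\xi)$ is the point $(\varphi,b)$ of a toroidal domain
$\T^r\times B$. Let $T$ be a maximal torus whose Lie algebra contains $\xi$, and
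choose $\xi_j\to\xi$ such that $\exp\R\xi_j$ is dense in $T$. The closure of the
trajectory of $(g,\xi_j)$ is $gT\times\{\xi_j\}$. In the domain it has the form
$(\varphi_j+K_j)\times\{b_j\}$, with $K_j$ a closed subgroup of $\T^r$. In the
Hausdorff limit, $gT\times\{\xi\}=(\varphi+K)\times\{b\}$ for a closed subgroup
$K$. There are uncountably many such $T$ and only countably many $K$, which is a
contradiction.

For the submersion $SO(n)\to SO(n)/SO(n-k)$ the horizontal $\xi$ are matrices of
rank at most $2k$. If $n\ge2k+3$ they are all singular, and so
$\HH\cap\reg TG=\emptyset$.
\end{example}

Quotients of bi-invariant metrics were shown to be integrable by another method
in \cite{BJ}. Theorem \ref{main} gives the same for every left-invariant metric
which is integrable by polynomials.

\begin{cor}\label{biq}
Let $G$ carry a left-invariant metric whose Euler equations on $\g^*$ have a
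complete algebra of polynomial integrals. Then, for every closed subgroup
$U\subset G\times G$ acting freely and isometrically, the geodesic flow of the
submersion metric on $G/U$ is completely integrable.
\end{cor}

\begin{proof}
Take the left-invariant extensions of these polynomials to $T^*G$, together with
the components of the moment map of the left translations. On a level of the
moment map, $\omega$ is the pull-back of the symplectic form of a coadjoint
orbit. By completeness, the polynomials cut out isotropic submanifolds of the
orbits at generic points. So the generic common levels of all these integrals
are isotropic, and the flow on $G$ is analytically integrable. Now apply theorem
\ref{main}.
\end{proof}

\begin{example}
Let $a\in\g$ be any element, possibly singular, with centralizers $G_a$ and
$\g_a$, and let $b$ lie in the centre of $\g_a$. Consider the sectional operator
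equal to $\ad_a^{-1}\ad_b$ on $\g_a^\perp$ and to a scalar on $\g_a$, and assume
that it is positive definite. It defines a metric on $G$ which is invariant
under $G\times G_a$. The shifts $f(\xi+\lambda a)$ of the invariant polynomials
and the linear functions on $\g_a$ are integrals of the Euler equations. By a
theorem of Bolsinov \cite{Bol} they generate a complete algebra. Corollary
\ref{biq} therefore gives a completely integrable geodesic flow on $G/U$ for
every closed subgroup $U\subset G\times G_a$ acting freely. In
\cite[example 10]{Jo} the element $a$ is regular, the group $U$ is abelian, and
the regularity of the horizontal vectors has to be checked.
\end{example}

\begin{thebibliography}{99}

\bibitem{Baz} Ya. V. Bazaikin, {\it Double quotients of Lie groups with
integrable geodesic flow}, Siberian Math. J. {\bf 41} (2000), 419--432.

\bibitem{BM} E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic
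sets}, Publ. Math. IH\'ES {\bf 67} (1988), 5--42.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry},
Springer, 1998.

\bibitem{Bol} A. V. Bolsinov, {\it Compatible Poisson brackets on Lie algebras
and completeness of families of functions in involution}, Math. USSR Izv.
{\bf 38} (1992), 69--90.

\bibitem{BJ} A. V. Bolsinov and B. Jovanovi\'c, {\it Noncommutative
integrability, moment map and geodesic flows}, Ann. Global Anal. Geom. {\bf 23}
(2003), 305--322.

\bibitem{BJ2} A. V. Bolsinov and B. Jovanovi\'c, {\it Integrable geodesic flows
on Riemannian manifolds: construction and obstructions}, arXiv:math-ph/0307015.

\bibitem{BT} A. V. Bolsinov and I. A. Taimanov, {\it Integrable geodesic flows
with positive topological entropy}, Invent. Math. {\bf 140} (2000), 639--650.

\bibitem{Bu1} L. T. Butler, {\it Integrable geodesic flows with wild first
integrals: the case of two-step nilmanifolds}, Ergodic Theory Dynam. Systems
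{\bf 23} (2003), 771--797.

\bibitem{Bu2} L. T. Butler, {\it Zero entropy, non-integrable geodesic flows and
a non-commutative rotation vector}, Trans. Amer. Math. Soc. {\bf 355} (2003),
3641--3650.

\bibitem{vdD} L. van den Dries, {\it Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, {\it Extending Tamm's theorem},
Ann. Inst. Fourier {\bf 44} (1994), 1367--1395.

\bibitem{FF} L. Feh\'er and M. Fairon, {\it Integrable systems from Poisson
reductions of generalized Hamiltonian torus actions}, Nonlinearity {\bf 39}
(2026), 075021.

\bibitem{Gr} M. Gromov, {\it Rigid transformations groups}, in: G\'eom\'etrie
diff\'erentielle, Travaux en Cours {\bf 33}, Hermann, 1988, 65--139.

\bibitem{Jo} B. Jovanovi\'c, {\it On the integrability of geodesic flows of
submersion metrics}, Lett. Math. Phys. {\bf 61} (2002), 29--39;
arXiv:math-ph/0204048.

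\bibitem{Jo2} B. Jovanovi\'c, {\it Symmetries and integrability}, Publ. Inst.
Math. (Beograd) {\bf 84(98)} (2008), 1--36.

\bibitem{Ko} S. Kobayashi, {\it Transformation Groups in Differential Geometry},
Springer, 1972.

\bibitem{LLZ} F. Liu, X. Liu and X. Zhang, {\it Analytic Liouville integrable
geodesic flow has zero entropy}, arXiv:2610.16640.

\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, {\it Generalized Liouville
method of integration of Hamiltonian systems}, Funct. Anal. Appl. {\bf 12}
(1978), 113--121.

\bibitem{My} I. V. Mykytyuk, {\it Integrability of geodesic flows for metrics on
suborbits of the adjoint orbits of compact groups}, arXiv:1402.6526.

\bibitem{N} N. N. Nekhoroshev, {\it Action-angle variables and their
generalizations}, Trans. Moscow Math. Soc. {\bf 26} (1972), 180--198.

\bibitem{Ov} G. P. Ovando, {\it The geodesic flow on nilmanifolds associated to
graphs}, Rev. Un. Mat. Argentina {\bf 61} (2020), 315--338.

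\bibitem{PS} G. P. Paternain and R. J. Spatzier, {\it New examples of manifolds
with completely integrable geodesic flows}, Adv. Math. {\bf 108} (1994),
346--366.

\bibitem{Z1} N. T. Zung, {\it Reduction and integrability}, arXiv:math/0201087.

\bibitem{Z2} N. T. Zung, {\it Actions toriques et groupes d'automorphismes de
singularit\'es des syst\`emes dynamiques int\'egrables}, arXiv:math/0212319.

\end{thebibliography}

\end{document}
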